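\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tod}{\xrightarrow[n\to\infty]{\mathrm{dist.}}}
\newcommand{\toL}{\xrightarrow[n\to\infty]{L^2}}
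\DeclareMathOperator{\Var}{\mathbb{V}ar}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\perim}{perim}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\tr}{tr}

\title[A monotonicity proof for hulls of random walks]{A monotonicity proof of the limit theorems for convex hulls of multiple random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cygan, Kralj, Sandri\'c, \v Sebek, Wade and Wong determined the fluctuations of the diameter and the perimeter of the convex hull of finitely many independent planar random walks, for square-integrable increments and arbitrary drifts. We prove both theorems by one short argument, under the same hypotheses, including the $L^2$ approximations and the variance asymptotics. After centring and scaling, each quantity is exactly a Lipschitz functional of the Donsker-rescaled paths, built from a maximum with a penalty of order $\sqrt n$. These functionals decrease with $n$, and their pointwise limits can be read off from the drift polygon. The probabilistic input is Donsker's theorem and Doob's inequality.
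\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The two limit theorems}

This paper gives a short proof of the main results of Cygan, Kralj, Sandri\'c, \v Sebek, Wade and Wong~\cite{source}. Run $N\ge1$ independent planar random walks for $n$ steps, and let $D_n$ and $L_n$ be the diameter and perimeter of the convex hull of all the points visited. Let $\cC_{\bmu}$ be the polygon spanned by the origin and the drifts. It is shown in~\cite{source} that, when the increments have two moments,
\begin{equation}\label{eq:limits}
\frac{D_n-n\diam\cC_{\bmu}}{\sqrt n}\tod\Delta,
\qquad
\frac{L_n-n\perim\cC_{\bmu}}{\sqrt n}\tod\Pi^++\Pi^0,
\end{equation}
and that the variances converge too. The limits are explicit and need not be Gaussian. Here $\Delta$ is a maximum over the longest chords of $\cC_{\bmu}$, while $\Pi^+$ and $\Pi^0$ are independent contributions from its non-zero vertices and from the origin. The precise statements are Theorems~\ref{thm:diam} and~\ref{thm:perim} below.

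\subsection{Earlier work}

The study of the perimeter of a random walk hull through Cauchy's formula goes back to Spitzer and Widom~\cite{sw}; see~\cite{mcr} for a survey. For one walk with non-zero drift, the central limit theorem is due to Wade and Xu~\cite{wx1} for the perimeter and to McRedmond and Wade~\cite{mw} for the diameter. Both proofs use martingale differences, as does the extension to two walks with generic drifts by Ivankovi\'c, Kralj, Sandri\'c and \v Sebek~\cite{ikss}. For a walk without drift, the limits follow from Donsker's theorem by continuous mapping~\cite{wx2,mw}.

The only proof of~\eqref{eq:limits} for general drifts that we know is the one in~\cite{source}. It starts from an $L^2$ form of Wald's limit theorem for maxima~\cite{wald}, and discards the irrelevant parts of the trajectories in stages. For the perimeter there are four successive approximations, three of which use truncation and exponential concentration. They are followed by two weak convergence arguments and a martingale argument for the variance. The diameter is treated separately, by a stability lemma for nearly longest chords and a localization of the trajectories.

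\subsection{Setting and notation}\label{sec:setting}

For $1\le k\le N$, let $S^{(k)}_n:=\sum_{i=1}^n Z_{k,i}$, with $S^{(k)}_0:=\0$. The following hypothesis is in force throughout.
\begin{itemize}
\item[(M)] The $N$ walks are independent. For each $k$, the increments $Z_{k,1},Z_{k,2},\dots$ are i.i.d.\ in $\R^2$ with $\E\|Z_{k,1}\|^2<\infty$, mean $\bmu_k$ and covariance matrix $\Sigma_k$ (possibly singular).
\end{itemize}
We add a walk $S^{(0)}\equiv\0$ that never moves, with $\bmu_0:=\0$ and $\Sigma_0:=0$, and we extend every walk to real times by linear interpolation. Neither convention changes the hull. With $T:=\{0,\dots,N\}\times[0,1]$, put
\[
\cH_n:=\hull\{S^{(k)}_{nt}:(k,t)\in T\},\qquad
\cC_{\bmu}:=\hull\{\bmu_0,\dots,\bmu_N\}=\hull\{t\bmu_k:(k,t)\in T\}.
\]
Then $D_n:=\diam\cH_n$ and $L_n:=\perim\cH_n$, where the perimeter of a segment is twice its length. We write $\cE$ for the set of extreme points of $\cC_{\bmu}$. Finally, $B^{(0)},\dots,B^{(N)}$ are independent planar Brownian motions on $[0,1]$, started at $\0$, with covariance matrices $\Sigma_0,\dots,\Sigma_N$. In particular $B^{(0)}\equiv\0$.

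\subsection{Overview of the proof}

The idea is already visible in Wald's theorem. Let $S$ be a real random walk with drift $\mu>0$, and let $W_n(t)=n^{-1/2}(S_{nt}-nt\mu)$. Then
\[
\frac{\max_{0\le i\le n}S_i-n\mu}{\sqrt n}=F_n(W_n),
\quad\text{where}\quad
F_n(w):=\max_{0\le t\le1}\bigl\{w(t)-\sqrt n\,\mu(1-t)\bigr\}.
\]
For a fixed continuous path $w$, the numbers $F_n(w)$ decrease to $F(w):=w(1)$. Hence $0\le F_n-F\le F_m-F$ for $n\ge m$. The upper bound does not depend on $n$, so Donsker's theorem applies to it, and we can let $m\to\infty$ afterwards. We never have to estimate where the walk attains its maximum.

We make this precise in \S\ref{sec:monotone}. In \S\ref{sec:diam} and \S\ref{sec:perim} we write the diameter and the perimeter in the same form. All that then remains is to find the points where the penalty vanishes.

\begin{remarks}
\begin{enumerate}[label=(\alph*),wide]
\item The general principle is known. Lemma~\ref{lem:penalty} is Danskin's formula~\cite{danskin} for the directional derivative of a maximum. Theorem~\ref{thm:monotone} is a monotone $L^2$ variant of the directional delta method of Shapiro~\cite{shapiro} and D\"umbgen~\cite{dumbgen}. Whitt~\cite{whitt80} treated running maxima with drift by mapping arguments. Closest in method is the work of C\'arcamo, Cuevas and Rodr\'iguez~\cite{ccr}, who used the delta method to shorten proofs of limit theorems for supremum-type statistics. Our contribution is to apply this principle to~\eqref{eq:limits}, in a form that also gives the $L^2$ statements. We prove the versions that we need.
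\item The limits, and the simpler random sets that approximate $\cH_n$, were identified in~\cite{source}, but no result of that paper is used here. We prove its Theorems~5.2 and~6.1, and obtain its Theorems~5.1 and~6.8 as corollaries. Its Hausdorff approximation (Theorem~4.1) is not needed, and we do not reprove it.
\end{enumerate}
\end{remarks}

\section{Decreasing functionals of random walks}\label{sec:monotone}

\subsection{Notation and main result}

Let $\W$ be the space of continuous paths $w=(w_0,\dots,w_N):[0,1]\to(\R^2)^{N+1}$ that start at the origin. Give it the norm $\|w\|_\infty:=\max_t\|w(t)\|$, where $\|\cdot\|$ is always the Euclidean norm. Define the random element $W_n=(W_n^{(0)},\dots,W_n^{(N)})$ of $\W$ by
\begin{equation}\label{eq:decomp}
S^{(k)}_{nt}=nt\bmu_k+\sqrt n\,W^{(k)}_n(t),\qquad (k,t)\in T,
\end{equation}
and let $B:=(B^{(0)},\dots,B^{(N)})$. We use three textbook facts.
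\begin{itemize}
\item \emph{Donsker's theorem} (\cite[\S8]{bill}, and \cite[\S4.3]{whitt02} for vectors): under (M), $W_n\to B$ in distribution in $\W$.
\item \emph{Doob's inequality} \cite[\S4.4]{durrett}: a non-negative submartingale $Y_0,\dots,Y_n$ satisfies $\E[\max_iY_i^2]\le4\,\E[Y_n^2]$.
\item If real random variables $X_n$ are uniformly integrable and converge in distribution to $X$, then $X$ is integrable and $\E X_n\to\E X$ \cite[Theorem~3.5]{bill}.
\end{itemize}

\begin{theorem}\label{thm:monotone}
Suppose that \textup{(M)} holds. Let $F_n:\W\to\R$ vanish at the zero path and be Lipschitz with a constant $c$ that does not depend on $n$. Suppose that $F_n(w)\downarrow F(w)$ for every $w\in\W$. Then
\[
F_n(W_n)-F(W_n)\toL0,\qquad F_n(W_n)\tod F(B),
\]
and $\lim_{n\to\infty}\Var F_n(W_n)=\Var F(B)<\infty$.
\end{theorem}

\subsection{Proofs}

We need Donsker's theorem for test functions of quadratic growth. This classical extension is proved after the theorem.

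\begin{lemma}\label{lem:moments}
If $g:\W\to\R$ is continuous and $|g(w)|\le C(1+\|w\|_\infty^2)$ for some constant $C$, then $g(B)$ is integrable and $\E g(W_n)\to\E g(B)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
The limit $F$ is also $c$-Lipschitz and vanishes at the zero path. For $n\ge m$,
\[
0\le F_n(w)-F(w)\le F_m(w)-F(w)\le2c\|w\|_\infty .
\]
Lemma~\ref{lem:moments} with $g=(F_m-F)^2$ therefore gives
\[
\limsup_{n\to\infty}\E\bigl[(F_n(W_n)-F(W_n))^2\bigr]\le\E\bigl[(F_m(B)-F(B))^2\bigr].
\]
As $m\to\infty$, the right side tends to $0$ by dominated convergence. This proves the first claim. Next, $F(W_n)\to F(B)$ in distribution by continuous mapping, and the first two moments converge by Lemma~\ref{lem:moments} with $g=F$ and $g=F^2$. By the first claim, the same is true of $F_n(W_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Since $g(W_n)\to g(B)$ in distribution, it is enough to show that the squares of $R_n:=\|W_n\|_\infty$ are uniformly integrable. Put $V_n:=\|W_n(1)\|$ and $V:=\|B_1\|$, and fix $a>0$. The sequence $W_n(i/n)$, $0\le i\le n$, is a square-integrable martingale. By convexity, $(\|W_n(i/n)\|-a)^+$ is a non-negative submartingale. Its maximum is $(R_n-a)^+$, because $W_n$ is linear between the times $i/n$. Doob's inequality gives the middle step in
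\begin{align*}
\E\bigl[R_n^2\mathbf{1}\{R_n>2a\}\bigr]
&\le4\,\E\bigl[((R_n-a)^+)^2\bigr]\\
&\le16\,\E\bigl[((V_n-a)^+)^2\bigr]
\le16\,\E\bigl[V_n^2-(V_n\wedge a)^2\bigr],
\end{align*}
and the other two steps hold pointwise. Now $\E V_n^2=\sum_k\tr\Sigma_k=\E V^2$, and $V_n\to V$ in distribution. So, as $n\to\infty$, the last expression tends to $16\,\E[V^2-(V\wedge a)^2]$, which tends to $0$ as $a\to\infty$. Each $R_n^2$ is integrable, so uniform integrability follows.
\end{proof}

\subsection{Penalized maxima and reduced paths}

Two deterministic observations identify the limit $F$ in both applications.

\begin{lemma}\label{lem:penalty}
Let $f$ and $p$ be continuous real functions on a compact metric space $K$, with $\min_Kp=0$. Then $\max_K(f-\sqrt n\,p)\downarrow\max_{\{p=0\}}f$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The maxima decrease to some $\ell\ge\max_{\{p=0\}}f$. The sets $\{f-\sqrt n\,p\ge\ell\}$ are non-empty, compact and nested, so they have a common point. At that point $p=0$ and $f\ge\ell$.
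\end{proof}

Our penalties will vanish only when $t\bmu_k$ is an extreme point of $\cC_{\bmu}$. For $w\in\W$, let
\[
A_k(w):=\begin{cases}\{w_k(1)\}&\text{if }\bmu_k\ne\0,\\ \{w_k(t):0\le t\le1\}&\text{if }\bmu_k=\0.\end{cases}
\]
Then
\begin{equation}\label{eq:vertex}
\{w_k(t):(k,t)\in T,\ t\bmu_k=v\}=\bigcup_{k:\,\bmu_k=v}A_k(w)\qquad\text{for every }v\in\cE.
\end{equation}
Indeed, if $v\ne\0$, then $v=(1-t)\0+t\bmu_k$ forces $t=1$ and $\bmu_k=v$, because $v$ is extreme. If $v=\0$, then $\bmu_k=\0$ or $t=0$, and the value $w_k(0)=\0$ already belongs to $A_0(w)$.

By~\eqref{eq:decomp}, the set
\begin{equation}\label{eq:reduced}
P_n^{(k)}:=n\bmu_k+\sqrt n\,A_k(W_n)
\end{equation}
is $\{S_n^{(k)}\}$ if $\bmu_k\ne\0$, and is the interpolated trajectory up to time $n$ if $\bmu_k=\0$. Following~\cite{source}, we call it the \emph{reduced path} of walk $k$.

\section{Fluctuations of the diameter}\label{sec:diam}

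\subsection{Notation and main result}

Suppose that some drift is non-zero, so that $\delta:=\diam\cC_{\bmu}>0$. Label the walks so that those with zero drift come first, and put
\[
\cD:=\{(i,j):0\le i<j\le N,\ \|\bmu_j-\bmu_i\|=\delta\},\qquad u_{ij}:=(\bmu_j-\bmu_i)/\delta .
\]
Our labelling ensures that $\bmu_j\ne\0$ for $(i,j)\in\cD$. For such a pair, define
\begin{align*}
M_n^{(i,j)}&:=u_{ij}^\top\bigl(S_n^{(j)}-S_n^{(i)}\bigr),
&\Delta_{ij}&:=u_{ij}^\top\bigl(B_1^{(j)}-B_1^{(i)}\bigr),
&&\text{if }\bmu_i\ne\0;\\
M_n^{(i,j)}&:=u_{ij}^\top S_n^{(j)}-\min_{0\le m\le n}u_{ij}^\top S_m^{(i)},
&\Delta_{ij}&:=u_{ij}^\top B_1^{(j)}-\min_{0\le t\le1}u_{ij}^\top B_t^{(i)},
&&\text{if }\bmu_i=\0.
\end{align*}
Let $\widetilde D_n:=\max_{(i,j)\in\cD}M_n^{(i,j)}$ and $\Delta:=\max_{(i,j)\in\cD}\Delta_{ij}$.

\begin{theorem}[{\cite[Theorem~5.2]{source}}]\label{thm:diam}
If \textup{(M)} holds and some drift is non-zero, then
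\[
\frac{D_n-\widetilde D_n}{\sqrt n}\toL0,\qquad
\frac{D_n-n\diam\cC_{\bmu}}{\sqrt n}\tod\Delta,\qquad
\lim_{n\to\infty}\frac{\Var D_n}{n}=\Var\Delta .
\]
\end{theorem}

\begin{remarks}
\begin{enumerate}[label=(\alph*),wide]
\item In~\cite{source}, the maxima are split over three families $\cD^+_{\bmu}$, $\cD^\circ_{\bmu}$ and $\cD^\times_{\bmu}$. These correspond to $\bmu_i\ne\0$, to $i=0$, and to $i>0$ with $\bmu_i=\0$.

On the first two families, $\Delta_{ij}$ is the centred Gaussian variable called $\zeta_{i,j}$ there, with variance $u_{ij}^\top(\Sigma_i+\Sigma_j)u_{ij}$. Two distinct pairs $e,e'$ sharing an index $k$ have covariance $\pm u_e^\top\Sigma_ku_{e'}$, with a plus sign when $k$ has the same position in both. Disjoint pairs are independent. On the third family, $\Delta_{ij}=\zeta_{0,j}+\xi_{i,j}$ with $\xi_{i,j}=-\min_tu_{ij}^\top B_t^{(i)}$. The collections $\zeta$ and $\xi$ involve different Brownian motions, so they are independent. Thus $\Delta$ has the law given in~\cite{source}.
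\item If all the drifts vanish, then $n^{-1/2}D_n$ is a fixed Lipschitz functional of $W_n$, and Theorem~\ref{thm:monotone} applies to the constant sequence.
\end{enumerate}
\end{remarks}

\begin{corollary}[{\cite[Theorem~5.1]{source}}]\label{cor:diam}
Under the same hypotheses, let
\[
\cA_n:=\hull\bigcup_{(i,j)\in\cD}\bigl(P_n^{(i)}\cup P_n^{(j)}\bigr),\qquad
\Gamma_n:=\max_{(i,j)\in\cD}\ \max_{x\in P_n^{(i)},\,y\in P_n^{(j)}}\|y-x\| .
\]
Then $n^{-1/2}(D_n-\diam\cA_n)$ and $n^{-1/2}(D_n-\Gamma_n)$ tend to $0$ in $L^2$.
\end{corollary}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Taking a convex hull does not change the diameter, so $D_n$ is the maximum of $u^\top(S^{(j)}_{nt}-S^{(i)}_{ns})$ over the compact set $K$ of all $(u,i,s,j,t)$ with $\|u\|=1$ and $(i,s),(j,t)\in T$. By~\eqref{eq:decomp}, we have $n^{-1/2}(D_n-n\delta)=\Psi_n(W_n)$, where
\[
\Psi_n(w):=\max_K\Bigl\{u^\top\bigl(w_j(t)-w_i(s)\bigr)-\sqrt n\,\bigl[\delta-u^\top(t\bmu_j-s\bmu_i)\bigr]\Bigr\}.
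\]
The penalty in square brackets has minimum $0$. Hence $\Psi_n$ vanishes at the zero path, and it is $2$-Lipschitz.

The penalty is zero exactly when $t\bmu_j-s\bmu_i=\delta u$, that is, when $s\bmu_i$ and $t\bmu_j$ are the ends of a longest chord of $\cC_{\bmu}$ and $u$ is its direction. The ends of any longest chord belong to $\cE$: the disc of radius $\delta$ about one end contains $\cC_{\bmu}$ and has the other end as an extreme point. So Lemma~\ref{lem:penalty} and~\eqref{eq:vertex} give
\[
\Psi_n(w)\downarrow\Psi(w):=\max_{(i,j)\in\cD}\ \max_{x\in A_i(w),\,y\in A_j(w)}u_{ij}^\top(y-x).
\]
The restriction to $i<j$ loses nothing, since exchanging $i$ and $j$ leaves the inner maximum unchanged. By definition $\Psi(B)=\Delta$. Also, by~\eqref{eq:reduced} and $u_{ij}^\top(\bmu_j-\bmu_i)=\delta$,
\begin{equation}\label{eq:Dtilde}
n\delta+\sqrt n\,\Psi(W_n)=\max_{(i,j)\in\cD}\ \max_{x\in P_n^{(i)},\,y\in P_n^{(j)}}u_{ij}^\top(y-x)=\widetilde D_n .
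\end{equation}
The three claims are now the three conclusions of Theorem~\ref{thm:monotone}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
By~\eqref{eq:Dtilde}, $\widetilde D_n\le\Gamma_n\le\diam\cA_n\le D_n$. Apply Theorem~\ref{thm:diam}.
\end{proof}

\section{Fluctuations of the perimeter}\label{sec:perim}

\subsection{Notation and main result}

In this section the drifts are arbitrary. Write $\be_\theta:=(\cos\theta,\sin\theta)$. For $v\in\cE$, let $\Theta_v$ be the set of $\theta\in[0,2\pi)$ for which $v$ is the only maximizer of $x\mapsto\be_\theta^\top x$ on $\cC_{\bmu}$. These arcs are disjoint, and they cover every angle except the finitely many that are normal to an edge. Set $\Theta_{\0}:=\emptyset$ if $\0\notin\cE$. Define
\[
\Pi^+:=\sum_{v\in\cE\setminus\{\0\}}\int_{\Theta_v}\max_{k:\,\bmu_k=v}\be_\theta^\top B_1^{(k)}\,\ud\theta,
\qquad
\Pi^0:=\int_{\Theta_{\0}}\max_{k:\,\bmu_k=\0}\ \max_{0\le t\le1}\be_\theta^\top B_t^{(k)}\,\ud\theta .
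\]
The only effect of the index $k=0$ is to make $\Pi^0=0$ when no other walk has zero drift. The analogue of $\widetilde D_n$ is
\[
\widetilde L_n:=\sum_{v\in\cE}\int_{\Theta_v}\max_{k:\,\bmu_k=v}\ \max_{x\in P_n^{(k)}}\be_\theta^\top x\,\ud\theta .
\]

\begin{theorem}[{\cite[Theorem~6.1]{source}}]\label{thm:perim}
If \textup{(M)} holds, then $\Pi^+$ and $\Pi^0$ are independent, and
\[
\frac{L_n-n\perim\cC_{\bmu}}{\sqrt n}\tod\Pi^++\Pi^0,\qquad
\lim_{n\to\infty}\frac{\Var L_n}{n}=\Var\Pi^++\Var\Pi^0 .
\]
Moreover, $n^{-1/2}(L_n-\widetilde L_n)\to0$ in $L^2$.
\end{theorem}

\begin{remark}
The independent Gaussian vectors $X^{(k)}$ of~\cite{source} are our $B^{(k)}_1$, and the angle sets there differ from ours by finitely many points. So the two descriptions of the limit agree.
\end{remark}

For a non-empty compact convex set $Q\subset\R^2$, let $h_Q(\theta):=\max_{x\in Q}\be_\theta^\top x$. Cauchy's formula~\cite{schneider} states that
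\begin{equation}\label{eq:cauchy}
\perim Q=\int_0^{2\pi}h_Q(\theta)\,\ud\theta .
\end{equation}
The perimeter deviation metric is $\rho_1(Q,Q'):=\int_0^{2\pi}|h_Q(\theta)-h_{Q'}(\theta)|\,\ud\theta$.

\begin{corollary}[{\cite[Theorem~6.8]{source}}]\label{cor:perim}
Let $\cF_n$ be the convex hull of $\0$ and the reduced paths $P_n^{(k)}$ with $\bmu_k\in\cE$. If \textup{(M)} holds, then $n^{-1/2}\rho_1(\cH_n,\cF_n)\to0$ in $L^2$.
\end{corollary}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:perim}]
Write $h:=h_{\cC_{\bmu}}$. Applying~\eqref{eq:cauchy} to $\cH_n$ and to $\cC_{\bmu}$, and using~\eqref{eq:decomp}, we get $n^{-1/2}(L_n-n\perim\cC_{\bmu})=\Phi_n(W_n)$, where
\[
\Phi_n(w):=\int_0^{2\pi}\max_{(k,t)\in T}\Bigl\{\be_\theta^\top w_k(t)-\sqrt n\,\bigl[h(\theta)-t\,\be_\theta^\top\bmu_k\bigr]\Bigr\}\,\ud\theta .
\]
For each $\theta$, the penalty in square brackets has minimum $0$ on $T$. Hence the integrand vanishes at the zero path and is $1$-Lipschitz in $w$, so its absolute value is at most $\|w\|_\infty$. In particular, $\Phi_n$ vanishes at the zero path and is $2\pi$-Lipschitz.

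For $\theta\in\Theta_v$, the penalty is zero exactly when $t\bmu_k=v$. So Lemma~\ref{lem:penalty}, \eqref{eq:vertex} and bounded convergence give
\[
\Phi_n(w)\downarrow\Phi(w):=\sum_{v\in\cE}\int_{\Theta_v}\max_{k:\,\bmu_k=v}\ \max_{x\in A_k(w)}\be_\theta^\top x\,\ud\theta .
\]
By definition $\Phi(B)=\Pi^++\Pi^0$. The two terms are independent, because the first involves only the $B^{(k)}$ with $\bmu_k\ne\0$ and the second only those with $\bmu_k=\0$. Since $h(\theta)=\be_\theta^\top v$ on $\Theta_v$, equations~\eqref{eq:reduced} and~\eqref{eq:cauchy} give $n\perim\cC_{\bmu}+\sqrt n\,\Phi(W_n)=\widetilde L_n$. Theorem~\ref{thm:monotone} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perim}]
Every point used in $\widetilde L_n$ lies in $\cF_n$, and $\cF_n\subseteq\cH_n$. By~\eqref{eq:cauchy}, therefore, $\rho_1(\cH_n,\cF_n)=L_n-\perim\cF_n\le L_n-\widetilde L_n$. Apply Theorem~\ref{thm:perim}.
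\end{proof}

\begin{remarks}
\begin{enumerate}[label=(\alph*),wide]
\item The two limits in~\eqref{eq:limits} hold jointly, since $(\Psi,\Phi)$ is a continuous map on $\W$.
\item The diameter proof is unchanged in $\R^d$. For the mean width in $\R^d$, repeat the perimeter proof with an integral over the unit sphere. The exceptional directions lie in finitely many hyperplanes, so they have measure zero.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{bill} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York, 1999.

\bibitem{ccr} J.~C\'arcamo, A.~Cuevas and L.-A.~Rodr\'iguez. Directional differentiability for supremum-type functionals: Statistical applications. \emph{Bernoulli} 26 (2020), 2143--2175.

\bibitem{source} W.~Cygan, T.~Kralj, N.~Sandri\'c, S.~\v Sebek, A.~Wade and M.~D.~Wong. Fluctuations for diameter and perimeter of convex hulls of multiple random walks. arXiv:2509.17590.

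\bibitem{danskin} J.~M.~Danskin. \emph{The Theory of Max-Min and its Application to Weapons Allocation Problems}. Springer, Berlin, 1967.

\bibitem{dumbgen} L.~D\"umbgen. On nondifferentiable functions and the bootstrap. \emph{Probab. Theory Related Fields} 95 (1993), 125--140.

\bibitem{durrett} R.~Durrett. \emph{Probability: Theory and Examples}, 5th ed. Cambridge University Press, 2019.

\bibitem{ikss} D.~Ivankovi\'c, T.~Kralj, N.~Sandri\'c and S.~\v Sebek. On the convex hull of two planar random walks. arXiv:2403.17705.

\bibitem{mcr} S.~N.~Majumdar, A.~Comtet and J.~Randon-Furling. Random convex hulls and extreme value statistics. \emph{J. Stat. Phys.} 138 (2010), 955--1009.

\bibitem{mw} J.~McRedmond and A.~R.~Wade. The convex hull of a planar random walk: perimeter, diameter, and shape. \emph{Electron. J. Probab.} 23 (2018), paper no.~131.

\bibitem{schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press, 2014.

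\bibitem{shapiro} A.~Shapiro. Asymptotic analysis of stochastic programs. \emph{Ann. Oper. Res.} 30 (1991), 169--186.

\bibitem{sw} F.~Spitzer and H.~Widom. The circumference of a convex polygon. \emph{Proc. Amer. Math. Soc.} 12 (1961), 506--509.

\bibitem{wx1} A.~R.~Wade and C.~Xu. Convex hulls of planar random walks with drift. \emph{Proc. Amer. Math. Soc.} 143 (2015), 433--445.

\bibitem{wx2} A.~R.~Wade and C.~Xu. Convex hulls of random walks and their scaling limits. \emph{Stochastic Process. Appl.} 125 (2015), 4300--4320.

\bibitem{wald} A.~Wald. Limit distribution of the maximum and minimum of successive cumulative sums of random variables. \emph{Bull. Amer. Math. Soc.} 53 (1947), 142--153.

\bibitem{whitt80} W.~Whitt. Some useful functions for functional limit theorems. \emph{Math. Oper. Res.} 5 (1980), 67--85.

\bibitem{whitt02} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, New York, 2002.

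\end{thebibliography}

\end{document}
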